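\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Nm}{\mathrm N}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Shimura curves attaining the Drinfeld--Vl\u adu\c t bound in many genera}
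\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a square prime power. We prove that at least $x/(\log\log\log x)^{C}$ of the integers $g\le x$ are the genus of a curve over $\FF_q$ with at least $(\sqrt q-1)(g-1)$ rational points, where $C$ depends only on $q$. Along these genera the Drinfeld--Vl\u adu\c t bound is sharp. The curves $X_0(N)$ are known to provide $x/(\log x)^{1-o(1)}$ genera, and cannot provide more than $x/(\log x)^{1/4}$. We use Shimura curves over totally real fields of slowly growing degree. The main tool is a level structure, built from a linear code over $\FF_4$, which controls independently the fixed points of many Atkin--Lehner involutions and leaves the area of the curve unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, absolutely irreducible curve of genus $g$ over $\FF_q$. For fixed $q$, Drinfeld and Vl\u adu\c t \cite{DV83} proved that
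\[
N_q(g)\le(\sqrt q-1+o(1))\,g,\qquad\text{for }g\to+\infty .
\]
When $q$ is a square, the supersingular points of modular and Shimura curves show that this is sharp for infinitely many $g$, see \cite{Iha81}, \cite{TVZ82}. More precisely, the set
\[
\GG_q:=\{g\ge 2:\ N_q(g)\ge(\sqrt q-1)(g-1)\}
\]
is infinite, and $N_q(g)\sim(\sqrt q-1)g$ along $\GG_q$. One would like to know whether the same asymptotic formula holds in every genus. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ}, answering a question of Serre, obtained a linear lower bound in every genus. They reach the missing genera with ramified double covers, and this loses a constant factor.

Csirik, Wetherell and Zieve \cite{CWZ} asked whether modular curves alone reach all large genera. They showed that the number $S(x)$ of integers up to $x$ which are the genus of some $X_0(N)$ satisfies
\[
\frac{x}{\log x}\exp\big(0.8\,(\log\log\log x)^2\big)\ll S(x)\ll\frac{x}{(\log x)^{0.258}} .
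\]
To our knowledge, for no $q$ was $\GG_q$ known to have more than $x/(\log x)^{1-o(1)}$ elements up to $x$. In small genus, Dose, Lido, Mercuri and Stirpe \cite{DLMS} found many record curves by mixing different level structures and dividing by Atkin--Lehner involutions. In this paper we carry their strategy to large genus, and we prove the following.

\begin{thm}\label{th:main}
For every square prime power $q$ there is a constant $C$ such that
\[
\#\{g\le x:\ N_q(g)\ge(\sqrt q-1)(g-1)\}\ \ge\ \frac{x}{(\log\log\log x)^{C}}
\]
for all sufficiently large $x$. The curves can be taken to be reductions of Shimura curves.
\end{thm}

Thus the trivial upper bound $x$ is correct up to a power of $\log\log\log x$. We do not prove that $\GG_q$ has positive density, nor that $N_q(g)/g$ converges; see Remark \ref{rem:final}.

The genus of a Shimura curve is an area term minus the contribution of the elliptic points. The area is essentially a product of shifted primes, and such products are sparse. Hence we need the elliptic contribution to take many values while the area stays fixed. An Atkin--Lehner involution $w_d$ has about $\sqrt{\Nm d}$ fixed points, if it has any, so these involutions give terms of many different sizes. We construct covers, all of the same degree, in which each of these terms is multiplied by an integer that we can prescribe. The cover distinguishes the involutions by their behaviour at the primes above $2$. For this reason we need many such primes, and the degree of the base field grows like $\log\log\log\log x$.

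Some ingredients are adapted from other settings. Class field towers were used to produce many arithmetic lattices by Belolipetsky and Lubotzky \cite{BL12}. The translation of a Boolean function into simple constraints by means of auxiliary variables goes back to Tseitin \cite{Tse68}. The final count uses Romanov's combination of the sieve and the Cauchy--Schwarz inequality \cite{Rom34}.

In Section \ref{sec:def} we define our curves. In Section \ref{sec:genus} we construct the level structure and compute the genus. In Section \ref{sec:level} we choose the primes in the level in terms of $x$. Finally, in Section \ref{sec:asympt} we count the genera obtained.

Throughout, $q$ is a fixed even power of a prime $p$, and all implied constants depend at most on $q$.

\section{Shimura curves of mixed type}\label{sec:def}

For a number field $F$ we denote by $D_F$ the absolute value of the discriminant, by $h_F$ the class number and by $\Nm$ the absolute norm. If $\mathfrak q$ is a prime of $F$ not dividing $2$, then $\chi_{\mathfrak q}$ is the quadratic residue symbol modulo $\mathfrak q$. We first choose the base fields.

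\begin{lem}\label{lem:field}
There are a constant $C_0$ and a positive multiple $M_0$ of $24$ such that, for every $m\ge1$, there is a totally real field $F$ of even degree $n\le C_0m$ with these properties:
\begin{enumerate}
\item $D_F\le C_0^{\,n}$, and $F\cap\QQ^{\ab}\subset\QQ(\zeta_{M_0})$;
\item $F$ has a prime $\fp$ of norm $\sqrt q$;
\item $F$ has $2m+1$ further primes $\ft_0,\ft_1,\dots,\ft_m,\ft_1',\dots,\ft_m'$ with completion $\QQ_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By weak approximation and Krasner's lemma, there is a totally real field $F_0$ with a prime of norm $\sqrt q$ and another prime with completion $\QQ_2$. Both split in $F_1=F_0(\sqrt a)$ if $a$ is a product of distinct rational primes congruent to $1$ modulo $8p$ and unramified in $F_0$. Let $\Sigma$ be the set of the four primes of $F_1$ above them. By genus theory, the $2$-rank of the $\Sigma$-class group of $F_1$ tends to infinity with the number of factors of $a$, while the rank of the $\Sigma$-units is fixed. By the Golod--Shafarevich theorem (see \cite[Chapter X, \S10]{NSW}), for a suitable $a$ the field $F_1$ has an infinite, totally real, unramified pro-$2$ extension in which $\Sigma$ splits completely.

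This extension contains a field of degree $2^i$ over $F_1$ for every $i$. We take for $F$ such a field with $2m<2^i\le 4m$. It has the same root discriminant as $F_1$. The abelian subfields of the tower ramify only in a fixed finite set, with bounded indices, so they are finite in number and lie in one cyclotomic field.
\end{proof}

Let $m$ be odd and let $F$ be as above. Let $\pi_1,\dots,\pi_m$ be totally positive generators of distinct prime ideals of $F$, such that
\begin{equation}\label{eq:pi}
\pi_j\equiv3\bmod(\ft_j\ft_j')^3,\qquad \pi_j\equiv1\bmod 24\,\fp\,(\ft_j\ft_j')^{-3}.
\end{equation}
Then $\Nm\pi_j\equiv1\bmod 24$. Moreover $\pi_j$ is a square at $\fp$ and at every prime above $2$ other than $\ft_j,\ft_j'$. Hence for $i\ne j$ the Hilbert symbol $(\pi_i,\pi_j)$ is trivial at all places above $2$ and $\infty$, and the product formula gives
\begin{equation}\label{eq:recip}
\chi_{\pi_i}(\pi_j)=\chi_{\pi_j}(\pi_i).
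\end{equation}
Let $V$ be the set of the $2^m$ products of distinct $\pi_j$'s, regarded as a subgroup of $F^\times/F^{\times2}$. We write $\nu(d)$ for the number of factors of $d\in V$.

\begin{rem}\label{rem:indep}
If $d\in V$ and $d\neq1$, then $\sqrt d\notin F\QQ^{\ab}$. Indeed, in $\mathrm{Gal}(F\QQ^{\ab}/F)\subset\mathrm{Gal}(\QQ^{\ab}/\QQ)$ all the $\ft_j$ have the same decomposition group, namely that of $2$. On the other hand $F(\sqrt d)$ is split at $\ft_0$ and is not split at $\ft_j$ when $\pi_j\mid d$. We also note that $F\cap\QQ(\zeta_{24})=\QQ$, because $F$ embeds in $\QQ_2$.
\end{rem}

Let $B$ be the quaternion algebra over $F$ ramified exactly at $\ft_1,\dots,\ft_m$ and at all real places but one. It exists since $m+n-1$ is even. Its elements of totally positive norm act on the upper half-plane $\HH$. Let $\fl$ be a prime not dividing $p\pi_1\cdots\pi_m$, of prime norm $\ell\equiv1\bmod12$, and let $\OO\subset B$ be an Eichler order of level $\fl\pi_1\cdots\pi_m$. For a subgroup $W\subset V$ we define
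\[
\Gamma_W:=\{\gamma\in\OO:\ \nrd\gamma\in W,\ \gamma\OO\gamma^{-1}=\OO\}/\{\pm1\}\ \subset B^\times/F^\times .
\]
This is the extension of the norm one group $\OO^1/\{\pm1\}$ by the Atkin--Lehner involutions $w_d$, for $d\in W$. By strong approximation every $d\in W$ occurs as a norm, so $\OO^1/\{\pm1\}$ has index $\#W$. By the volume formula \cite[Chapter 39]{Voi21}, the hyperbolic area of $\Gamma_W\backslash\HH$ is $2\pi A$, with
\begin{equation}\label{eq:area}
A=\frac{A_0}{\#W}\,(\ell+1)\prod_{j=1}^m(\Nm\pi_j+1).
\end{equation}
Here $A_0$ depends only on $B$. It is a constant multiple of $(2\pi)^{-2n}D_F^{3/2}\zeta_F(2)$, so $A_0=\exp(O(n))$.

We now add a level structure. Let $\fr_1,\dots,\fr_\omega,\fu$ be primes of $F$ whose norms $r_1,\dots,r_\omega,u$ are distinct rational primes, different from $p$ and congruent to $5$ modulo $24$. We assume that
\begin{equation}\label{eq:W}
\text{each $\chi_{\fr_i}$ is trivial on $W$, and $\chi_\fu$ is not trivial on $W$.}
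\end{equation}
The order $\OO_{\ft_j}$ is the $2$-adic completion of the Hurwitz order. The group $(\OO_{\ft_j}/2\OO_{\ft_j})^\times$ is isomorphic to the alternating group $\mathfrak A_4=\FF_4\rtimes\FF_4^\times$, and the Hurwitz units map onto it. Reduction gives a homomorphism
\[
\rho\colon\Gamma_W\longrightarrow G:=G_1\times\PGL_2(\FF_u),\qquad G_1:=\mathfrak A_4^{\,m}\times\prod_{i=1}^\omega\PSL_2(\FF_{r_i}),
\]
which is onto by strong approximation and \eqref{eq:W}. Fix a generator $c$ of $\FF_4^\times$. By Lemma \ref{lem:elliptic} below, $\Gamma_W$ has an element $\gamma_0$ of order $3$. Since the kernel of reduction at $\ft_j$ is a pro-$2$ group, we can choose the isomorphisms with $\mathfrak A_4$ so that $\gamma_0$ maps to $c$ in each of the $m$ factors.

We also fix a copy of $\mathfrak A_4$ in each $\PSL_2(\FF_{r_i})$ and a copy of the symmetric group $\mathfrak S_4$ in $\PGL_2(\FF_u)$. Given an $\FF_4$-subspace $U\subset\FF_4^{m+\omega}$, we set
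\[
H_1:=U\rtimes\langle(c,\dots,c)\rangle\subset\mathfrak A_4^{\,m+\omega}\subset G_1,\qquad H:=H_1\times\mathfrak S_4 ,
\]
and we define our Shimura curve of mixed type as
\[
X_U:=\rho^{-1}(H)\backslash\HH .
\]

\begin{prop}[Ihara]\label{prop:ihara}
If $X_U$ has genus $g\ge2$, then $g\in\GG_q$.
\end{prop}

\begin{proof}
The group $\Gamma=\rho^{-1}(H)$ contains, as a normal subgroup, a torsion-free principal congruence subgroup $\Gamma'$ of $\OO^1$ of level prime to $\fp$. Let $g'$ be the genus of $\Gamma'\backslash\HH$. By Ihara's theorem \cite{Iha79}, \cite{Iha99} (see also \cite[\S3.3]{EHKPWZ}), this curve has a smooth proper model over the integers of the unramified quadratic extension of $F_\fp$, whose special fibre has at least $(\sqrt q-1)(g'-1)$ points over $\FF_q$. The model is functorial in the associated lattice of $\PSL_2(\mathbb R)\times\PSL_2(F_\fp)$.

The image of $\Gamma$ at $\fp$ lies in $\PSL_2(\OO_{F,\fp})$, so $\Gamma/\Gamma'$ acts on the model. The quotient is a smooth model of $X_U$, see \cite[Notes on Chapters 8 and 10]{KM85}. We conclude as in \cite[Section 5]{DLMS}: its special fibre has at least $(\sqrt q-1)(g'-1)/[\Gamma:\Gamma']$ rational points, and $(g'-1)/[\Gamma:\Gamma']\ge g-1$ by the Riemann--Hurwitz formula.
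\end{proof}

\section{Elliptic points and the genus of curves of mixed type}\label{sec:genus}

In this section we choose $U$ and compute the genus of $X_U$. The key lemma says that the numbers of vectors of $U$ with $2^m$ given supports can be prescribed independently. What matters is that the length needed is of order $2^m+t$, while the data consist of $2^mt$ binary digits.

\begin{lem}\label{lem:code}
For all positive integers $m,t$ there are integers $\omega=O(2^m+t)$ and $s$ with the following property. For every function $f\colon\{0,1\}^m\to\{0,1,\dots,2^t-1\}$ there is an $\FF_4$-subspace $U\subset\FF_4^{m+\omega}$ of dimension $s$ such that, for each $\sigma\in\{0,1\}^m$, exactly $3f(\sigma)$ vectors of $U$ have support
\[
\{j\le m:\sigma_j=1\}\cup\{m+1,\dots,m+\omega\}.
\]
\end{lem}

\begin{proof}
We first write a system of equations over $\FF_2$. The unknowns are $y_I$, for $\emptyset\ne I\subset\{1,\dots,m\}$, and $a_i,z_i$, for $1\le i<t$. We put $y_j=y_{\{j\}}$, $a_0=1$ and $a_t=0$. For each $I$ with at least two elements, and $j=\max I$, we impose
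\[
y_I(1+y_j)=0,\qquad (y_I+y_{I\setminus\{j\}})\,y_j=0 .
\]
These equations say that $y_I=\prod_{j\in I}y_j$ for all $I$. Every function $\FF_2^m\to\FF_2$ is a multilinear polynomial. Hence, for $0\le i<t$, there is an affine form $\phi_i$ in the $y_I$ whose value is the coefficient of $2^i$ in the binary expansion of $f(y_1,\dots,y_m)$. We also impose
\begin{gather*}
a_{i+1}(1+a_i)=0,\qquad (a_i+a_{i+1})(1+\phi_i)=0\qquad(0\le i<t),\\
z_i(1+a_i)=0\qquad(1\le i<t).
\end{gather*}
The first family says that $(a_0,\dots,a_t)=(1,\dots,1,0,\dots,0)$. If the last $1$ is in position $i$, the second family says that $\phi_i=1$. The third leaves $z_1,\dots,z_i$ free and forces the other $z$'s to vanish. So the system has exactly $\sum_i2^i\phi_i=f(\sigma)$ solutions with $(y_1,\dots,y_m)=\sigma$.

Now let $\zeta\in\FF_4\setminus\FF_2$. An unknown $v\in\FF_4$ lies in $\FF_2$ if and only if $v+\zeta\neq0$ and $v+\zeta^2\ne0$. Each equation above has the shape $\psi\psi'=0$, with $\psi,\psi'$ affine forms over $\FF_2$. For unknowns in $\FF_2$ it is equivalent to $(1+\psi)+\zeta(1+\psi')\neq0$. Therefore the solutions of the system are the points over $\FF_4$ at which a list of $O(2^m+t)$ affine forms are all nonzero.

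Homogenize these forms with a new unknown $w$, add $w$ itself to the list, and let $\omega$ be the length of the list. Let $U$ be the image of the linear map whose coordinates are $y_1,\dots,y_m$ followed by the $\omega$ forms. This map is injective, because the list contains $w$ and $v+\zeta w$ for every other unknown $v$. Thus $\omega$ and $s=\dim U$ do not depend on $f$. The vectors with the required support are the nonzero multiples of the $f(\sigma)$ such vectors with $w=1$.
\end{proof}

Next we describe the elliptic points of $\Gamma_W\backslash\HH$. We call $d\in W$ \emph{admissible} if it is a square modulo $\fl$ and modulo every $\pi_j$ not dividing $d$.

\begin{lem}\label{lem:elliptic}
Every elliptic point of $\Gamma_W\backslash\HH$ has order $2$ or $3$. Let $e_d$ be the number of those of order $2$ whose stabilizer is generated by an element of norm $d\in W$, and let $e_*$ be the number of those of order $3$. Then:
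\begin{enumerate}
\item $1\le e_1\le\exp(O(n))$ and $1\le e_*\le\exp(O(n))$;
\item if $d$ is admissible, then $e_d>0$ and
\[
\log e_d=\tfrac12\log\Nm d+O\big(n\log n+n\log\log(3\Nm d)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ represent an elliptic element, with norm $d$ and trace $\tau$. Then $\tau^2/d=2+\xi+\xi^{-1}$ for a root of unity $\xi\ne1$. This $\xi$ has degree at most $2$ over $\QQ_2$, so $\tau^2/d\in\{0,1,2,3\}$. Since $\gamma$ normalizes $\OO$, we have $d\mid\tau$. Hence either $\tau=0$ and $\gamma^2=-d$, or $d=1$. In the second case $\tau\in\{0,\pm1\}$, because $2$ and $3$ are not squares in $\QQ_2$. This proves the first assertion.

Conversely, every $\gamma\in\OO$ with $\gamma^2=-d$ normalizes $\OO$: it generates the radical of $\OO$ at the primes dividing $d$, and it is a unit elsewhere. Let $K=F(\sqrt{-d})$. As $B$ is ramified at a finite place, Eichler's embedding formula \cite[Chapter 30 and \S31.1]{Voi21} says that these elements form
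\[
\frac1{h_B}\sum_{S}h(S)\prod_{\mathfrak q}m_{\mathfrak q}(S)
\]
conjugacy classes under $\OO^\times$. Here $h_F\le h_B\le2^nh_F$, the sum is over the $\OO_F$-orders $S\subset K$ containing $\sqrt{-d}$, and the product is over the $2m+1$ primes $\ft_j$, $\pi_j$, $\fl$ with $1\le j\le m$. The local embedding numbers $m_{\mathfrak q}(S)$ lie in $\{0,1,2\}$.

Suppose that $d$ is admissible. Then no $\pi_j$ and not $\fl$ is inert in $K$, since their norms are $1$ modulo $4$. No $\ft_j$ splits in $K$, since there $d$ is $1$ or $3$ modulo $8$. So all local numbers are positive for $S=\OO_K$. The conductor of any $S$ divides $2$, hence there are at most $2^n$ orders, each with $h(S)\le4^nh_K$. Passing from $\OO^\times$-classes of elements to $\Gamma_W$-classes of pairs $\pm\gamma$ changes the count by a factor at most $2^{n+m+1}$. We obtain
\begin{equation}\label{eq:ed}
e_d=\frac{h_K}{h_F}\exp(O(n)).
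\end{equation}
The same argument gives \eqref{eq:ed} for $e_*$, with $K=F(\zeta_3)$: the $\ft_j$ are inert in this field, and $\fl$ and the $\pi_j$ split.

Part 1. For $K=F(\sqrt{-1})$ and $K=F(\zeta_3)$ we have $D_K=\exp(O(n))$. Every ideal class contains an ideal of norm at most $\sqrt{D_K}$, so $h_K\le D_K\zeta_K(2)\le\exp(O(n))$.

Part 2. We may assume $d\ne1$. Let $\kappa_E$ be the residue of $\zeta_E$ at $1$. Since $D_K=\Nm d\,\exp(O(n))$, the class number formula gives
\[
\frac{h_K}{h_F}=\sqrt{\Nm d}\ \frac{\kappa_K}{\kappa_F}\exp(O(n)).
\]
For $E=F$ and $E=K$ we claim that
\[
\frac1{[E:\QQ]!\,\log D_E}\ll\kappa_E\le(2\log D_E)^{[E:\QQ]} .
\]
The upper bound holds for all $E\neq\QQ$, see \cite{Lou00}. By Stark \cite[Lemmas 4 and 8]{Sta74}, the lower bound can fail only because of a real zero $\beta$ of the zeta function of a quadratic subfield of $E$, and in that case $\kappa_E\gg1-\beta$. By Remark \ref{rem:indep}, every quadratic subfield of $K$ lies in $F$, hence in the fixed field $\QQ(\zeta_{M_0})$. So $1-\beta\gg1$. The claim follows, and with \eqref{eq:ed} it gives the estimate.
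\end{proof}

We identify $V$ with $\{0,1\}^m$ by putting $\sigma_j=1$ if $\pi_j\nmid d$ and $\sigma_j=0$ if $\pi_j\mid d$.

\begin{thm}\label{th:genus}
Let $\omega,s$ be attached to $m,t$ by Lemma \ref{lem:code}, and define the integers
\[
J:=4^{m-s}\prod_{i=1}^\omega(r_i-1),\quad J':=3^{m-1}\prod_{i=1}^\omega\frac{r_i+1}2,\quad
\lambda(d):=\begin{cases}(u-1)/4,&\text{if }\chi_\fu(d)=1,\\ (u+1)/2,&\text{if }\chi_\fu(d)=-1.\end{cases}
\]
Let $f\colon V\to\{0,\dots,2^t-1\}$ be any function and let $U$ be the corresponding subspace. Then the genus $g$ of $X_U$ satisfies
\begin{equation}\label{eq:genus}
12(g-1)=\mu-3J\sum_{d\in W}3^{\nu(d)}e_d\,\lambda(d)f(d)-\tfrac43\,e'J'(u+1),
\end{equation}
where
\[
\mu:=6A\cdot JJ'\,r_1\cdots r_\omega\cdot\frac{u(u^2-1)}{24}
\]
is an integer multiple of $J$, and $e'$ is an integer independent of $f$, with $1\le e'\le e_*$.
\end{thm}

\begin{proof}
The number $J$ is an integer because $s\le m+\omega$ and $4\mid r_i-1$. We have $\#H_1=3\cdot4^s$, so $[G_1:H_1]=JJ'r_1\cdots r_\omega$ and $\mu=6A\,[G:H]$. By Gauss--Bonnet $6A$ is an integer, hence $J\mid\mu$.

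Consider an elliptic point of $\Gamma_W\backslash\HH$, with stabilizer generated by $\gamma$. Since $\gamma$ has prime order, the elliptic points of $X_U$ above it correspond to the fixed points of $\rho(\gamma)$ on $G/H$. Denoting their number by $\mathrm{Fix}(\gamma)$, Gauss--Bonnet for $X_U$ reads
\[
12(g-1)=\mu-3\sum_{\text{order }2}\mathrm{Fix}(\gamma)-4\sum_{\text{order }3}\mathrm{Fix}(\gamma).
\]
An element with centralizer $Z$ and conjugacy class $\mathcal C$ has $\#Z\cdot\#(\mathcal C\cap H)/\#H$ fixed points on $G/H$. We apply this to the two factors of $G$ separately.

Since $u\equiv5\bmod24$, we have $\mathfrak S_4\cap\PSL_2(\FF_u)=\mathfrak A_4$. In $\PGL_2(\FF_u)$, the involutions of square determinant, those of non-square determinant and the elements of order $3$ form three conjugacy classes. Their centralizers have orders $2(u-1)$, $2(u+1)$, $u+1$, and they meet $\mathfrak S_4$ in $3$, $6$, $8$ elements. So this factor contributes $\lambda(d)$ for an involution of norm $d$, and $(u+1)/3$ for an element of order $3$.

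Now let $\gamma^2=-d$ and consider its image in $G_1$. We have $\nrd(\gamma-1)=1+d$. At $\ft_j$ this has valuation $2$ if $\pi_j\mid d$, and valuation $1$ otherwise. Hence the $j$-th component of $\gamma$ is trivial if $\pi_j\mid d$, and is a nonzero element of $\FF_4\subset\mathfrak A_4$ otherwise. The group $\PSL_2(\FF_{r_i})$ has one class of involutions, with centralizer of order $r_i-1$. Thus $\#Z=4^m3^{\nu(d)}\prod(r_i-1)$. The elements of $H_1$ outside $U$ have order $3$, so $\mathcal C\cap H_1$ consists of the $3f(d)$ vectors counted in Lemma \ref{lem:code}. This factor contributes $3^{\nu(d)}Jf(d)$.

Finally let $\gamma$ have order $3$. The group $\PSL_2(\FF_{r_i})$ has one class of elements of order $3$, with centralizer of order $(r_i+1)/2$. The group $\mathfrak A_4$ has two, namely $\FF_4c$ and $\FF_4c^{-1}$, with centralizers of order $3$. If the first $m$ components of $\gamma$ lie in the same class, then $\mathcal C\cap H_1$ is a coset of $U$ and the factor contributes $J'$. Otherwise it contributes $0$. Let $e'$ be the number of elliptic points of the first kind. The point fixed by $\gamma_0$ is one of them, and \eqref{eq:genus} follows.
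\end{proof}

\section{Choosing the level}\label{sec:level}

Let $x$ be large, and write $L_1=\log x$ and $L_{j+1}=\log L_j$. All terms $o(1)$ refer to $x\to+\infty$ and are uniform in the choices made. We put
\[
t:=\lfloor L_2/L_3^2\rfloor,\qquad R:=2^t,\qquad k:=\min\{i:R^{2^i}\ge L_1^8\},\qquad m:=2k+3,
\]
and we take $F$ from Lemma \ref{lem:field} and $\omega,s$ from Lemma \ref{lem:code}. Then
\begin{equation}\label{eq:sizes}
R=L_1^{o(1)},\quad R^{2^k}<L_1^{16},\quad 2^m\ll L_3^4,\quad n\ll L_4,\quad \omega\ll L_2/L_3^2 .
\end{equation}
In particular $\exp(O(n))\le L_3^{O(1)}$.

We use the following form of Linnik's theorem, due to Weiss \cite{Wei83}; see \cite[Theorem 3.1]{TZ17}.

\begin{thm}\label{th:linnik}
There is an absolute constant $c_1$ with the following property. Let $\fm$ be a nonzero ideal of $\OO_F$, let $\Delta=2n^nD_F\Nm\fm$ and let $y\ge\Delta^{c_1}$. Then every narrow ray class modulo $\fm$ contains at least $y/(\Delta^{c_1}\log y)$ primes of degree one and norm at most $y$.
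\end{thm}

This provides primes with a given Frobenius element in an abelian extension of conductor dividing $\fm\infty$. It also provides primes with a totally positive generator in a given invertible class modulo $\fm$. We choose the level in five steps.

\smallskip
\emph{Step 1: the primes $\pi_1,\dots,\pi_{k+3}$.} We choose them one after the other, satisfying \eqref{eq:pi} and $\pi_j\equiv1\bmod\pi_i$ for $i<j$. By \eqref{eq:recip}, each of them is a square modulo each of the others. At every step $\log\Delta$ is multiplied by a bounded factor, so we can ensure that
\begin{equation}\label{eq:small}
\log\Nm(\pi_1\pi_2\pi_3)\ll n\log n,\qquad\log\Nm(\pi_1\cdots\pi_{k+3})\le L_3^{O(1)}.
\end{equation}
These primes stay fixed. For $1\le i\le k$ we write $\eta_i:=\pi_{3+i}$, and we denote by $\theta_i$ the prime $\pi_{k+3+i}$, which is going to vary.

\smallskip
\emph{Step 2: the primes $\theta_1,\dots,\theta_k$.} We ask that $\theta_i$ have degree one, satisfy \eqref{eq:pi}, be a non-square modulo $\eta_i$, and be $1$ modulo the other primes of Step 1. A rational prime is the norm of at most $n$ primes of $F$. Hence, by Theorem \ref{th:linnik}, there is $M\le\exp(L_3^{O(1)})$ such that $\Nm\theta_i$ takes at least $R^{2^{i-1}}/M$ values in the interval
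\begin{equation}\label{eq:theta}
\big[R^{2^{i-1}}/M,\ R^{2^{i-1}}\big].
\end{equation}
Note that $M^k=R^{o(1)}$; in particular these intervals are disjoint. We keep one $\theta_i$ for each value of the norm. This gives at least $R^{2^k-1-o(1)}$ tuples $\theta=(\theta_1,\dots,\theta_k)$.

\smallskip
\emph{Step 3: the primes $\fr_1,\dots,\fr_\omega$ and the group $W$.} Consider the primes $\fr$ of prime norm $r\le L_2^2$ such that
\[
r\ne p,\qquad r\equiv5\bmod24,\qquad\chi_\fr(\pi_1)=1,\qquad\chi_\fr(\pi_2)=-1 .
\]
These conditions are compatible by Remark \ref{rem:indep}. By Theorem \ref{th:linnik} and \eqref{eq:small}, there are $L_2^{2-o(1)}$ such norms $r$, and we keep one $\fr$ for each.

Colour the odd rational primes red or blue at random. Retain $r$ if the odd primes dividing $r-1$ are red and those dividing $r+1$ are blue. By the divisor bound this has probability $L_2^{-o(1)}$. So some colouring retains $L_2^{2-o(1)}$ primes, and we fix it.

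Given a tuple $\theta$, the group $V$ has $2^m$ characters. By \eqref{eq:sizes}, we can find $\omega$ retained primes $\fr_1,\dots,\fr_\omega$ for which the characters $\chi_{\fr_i}$ agree on $V$. We let $W$ be their common kernel. It has index $2$ in $V$ and contains $\pi_1$.

There are at most $L_2^{2\omega}=L_1^{o(1)}$ possible sets $\{\fr_1,\dots,\fr_\omega\}$. We fix one which serves for a proportion $L_1^{-o(1)}$ of the tuples, and we discard the other tuples. The integers $J$ and $J'$ are now fixed. Since $J'$ is odd and $3\nmid J$, the colouring gives
\begin{equation}\label{eq:J}
\gcd(J,J')=1,\qquad JJ'r_1\cdots r_\omega=L_1^{o(1)}.
\end{equation}
Put $b(\theta):=\prod_i(\Nm\theta_i+1)$. An integer $b\le L_1^{17}$ has $\exp(O(L_2/L_3))$ divisors at most, so it equals $b(\theta)$ for at most $\exp(O(kL_2/L_3))=L_1^{o(1)}$ tuples. Restricting to a dyadic interval, we find a number $P$ and a set $\mathcal B$ of values $b(\theta)$ such that
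\begin{equation}\label{eq:B}
\mathcal B\subset[P,2P],\qquad L_1^7\le P\le L_1^{17},\qquad\#\mathcal B\ge PL_1^{-o(1)}.
\end{equation}

\smallskip
\emph{Step 4: the prime $\fu$.} We need many choices for this prime.

\begin{lem}\label{lem:u}
There is a set $\mathcal U$ of primes $\fu$ of $F$, with $\#\mathcal U\gg J/L_3^2$, whose norms $u$ are rational primes, pairwise incongruent modulo $J$, and such that:
\begin{enumerate}
\item $u\le L_1^{o(1)}$, $u\equiv5\bmod24$, $u\nmid pr_1\cdots r_\omega$ and $\chi_\fu(\pi_1)=-1$;
\item $\gcd(u-1,a)\le M_0$ for every positive integer $a\le\sqrt{L_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Remark \ref{rem:indep}, some automorphism of $F(\zeta_{M_0})/F$ raises $\zeta_{M_0}$ to a power $u_0\equiv5\bmod24$, with $0<u_0<M_0$. Put
\[
M_1:=M_0(u_0-1),\qquad\Lambda:=pJr_1\cdots r_\omega\lfloor\sqrt{L_2}\rfloor!\,.
\]
Consider the integers $v$ such that both $1+M_0v$ and $u_0+M_1v$ are coprime to $\Lambda$. This excludes no class modulo $2$ or $3$, and at most two classes modulo any other prime dividing $\Lambda$. Hence the numbers $u_0+M_1v$ occupy at least
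\[
\frac J{M_1}\prod_{\substack{r\mid J,\ r\ge5\\ r\text{ prime}}}\Big(1-\frac2r\Big)\gg\frac J{L_3^2}
\]
classes modulo $J$. We fix one $v$ for each class.

Since $F\cap\QQ^{\ab}\subset\QQ(\zeta_{M_0})$, the class of $u_0+M_1v$ modulo $M_1\Lambda$ defines an automorphism of $F(\zeta_{M_1\Lambda})/F$. By Remark \ref{rem:indep}, it has an extension which changes the sign of $\sqrt{\pi_1}$. We have $\log\Lambda\ll L_2/L_3$, so $\Lambda^n=L_1^{o(1)}$. Theorem \ref{th:linnik} then gives a prime $\fu$ of prime norm $u\le L_1^{o(1)}$, with $u\equiv u_0+M_1v\bmod M_1\Lambda$ and $\chi_\fu(\pi_1)=-1$. Finally, $u-1$ is the product of $u_0-1$ and an integer coprime to $\Lambda$, which gives the second property.
\end{proof}

Since $\pi_1\in W$, condition \eqref{eq:W} holds for every $\fu\in\mathcal U$.

\smallskip
\emph{Step 5: the prime $\fl$.} For $\sqrt x\le y\le x$, let $\mathcal L(y)$ be the set of rational primes $\ell\in(y,2y]$, with $\ell\equiv1\bmod12$, which are the norm of a prime $\fl$ such that
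\[
\chi_\fl(\pi_1)=\chi_\fl(\pi_2)=1,\qquad\chi_\fl(\pi_3)=-1.
\]
By Remark \ref{rem:indep}, these conditions describe one Frobenius element in the abelian extension $E=F(\zeta_{12},\sqrt{\pi_1},\sqrt{\pi_2},\sqrt{\pi_3})$ of $F$, which has degree $32$. We have $\log D_E\ll n\log n$. The effective Chebotarev theorem of Lagarias and Odlyzko \cite{LO77} applies as soon as $\log y\ge10[E:\QQ](\log D_E)^2$. Its error term is $O\big(y^\beta/\log y+y\exp(-c_2\sqrt{\log y/n})\big)$, where $c_2>0$ is absolute and $\beta$ is a possible real zero of $\zeta_E$. By \cite{Sta74} we have $1-\beta\ge\exp(-O(n\log n))$, so the error is $o(y/\log y)$. Primes of higher degree are negligible, and we obtain
\begin{equation}\label{eq:L}
\#\mathcal L(y)\gg\frac y{n\log y}.
\end{equation}

\section{Asymptotic estimates}\label{sec:asympt}

In this section we count the genera given by \eqref{eq:genus}, letting vary first $f$, then $\theta$ and $\fl$, and last $\fu$. By \eqref{eq:area}, \eqref{eq:small} and \eqref{eq:J}, the main term is
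\[
\mu=\kappa_u\,b(\theta)(\ell+1),\qquad\text{with }\kappa_u=L_1^{o(1)},
\]
where $\kappa_u$ depends on $u$ but not on $\theta$, $\fl$ or $f$.

\begin{prop}\label{prop:local}
Fix $\theta$, $\fu$ and $\fl$ as in Section \ref{sec:level}. As $f$ varies, the genus $g$ of $X_U$ takes at least $L_1^3\exp(-O(n))$ values such that
\[
\mu-7JL_1^3\le12(g-1)\le\mu .
\]
\end{prop}

\begin{proof}
We start by finding admissible elements of all sizes. Let $0\le v<2^k$, and write $v=\sum_{i\in I}2^{i-1}$ with $I\subset\{1,\dots,k\}$. Put
\[
d_v:=\prod_{i\in I}\theta_i\eta_i\cdot\prod_{i\notin I}\eta_i^{\delta_i},\qquad\delta_i\in\{0,1\}.
\]
By \eqref{eq:recip}, $\eta_j$ is a non-square modulo $\theta_i$ exactly when $j=i$. So there is a unique choice of the $\delta_i$ for which $d_v$ is a square modulo $\theta_i$ for all $i\notin I$. By Steps 1 and 2, $d_v$ is also a square modulo $\pi_1,\pi_2,\pi_3$ and modulo every $\eta_i$ not dividing it. Thus $d_v$ is a square modulo every $\pi_j$ not dividing it. This remains true after multiplying $d_v$ by any of $\pi_1,\pi_2,\pi_3$.

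The values of $(\chi_\fu,\chi_{\fr_1},\chi_\fl)$ at $\pi_1,\pi_2,\pi_3$ have the triangular shape
\[
(-1,1,1),\qquad(*,-1,1),\qquad(*,*,-1).
\]
Hence, for each sign, there is a unique multiple $d_v^{\pm}$ of $d_v$ by a product of distinct elements among $\pi_1,\pi_2,\pi_3$ at which these characters take the values $(\pm1,1,1)$. The elements $d_v^\pm$ are distinct, lie in $W$ and are admissible. We have $d_0^+=1$ and $d_0^-=\pi_1$.

Let $c_v^\pm$ be the value of $3^{\nu(d)}e_d$ at $d=d_v^\pm$. By \eqref{eq:small} and \eqref{eq:theta} we have $\Nm d_v^\pm=R^{v+o(1)}$. Lemma \ref{lem:elliptic} gives
\begin{equation}\label{eq:c}
c_v^\pm=R^{v/2+o(1)},\qquad c_0^+\le\exp(O(n)),\qquad c_0^-\le\exp(O(n\log n))\le\sqrt{L_2}.
\end{equation}
In particular $c_{v+1}^\pm/c_v^\pm\le R^{2/3}$, and $c^\pm_{2^k-1}\ge L_1^{4-o(1)}>2L_1^3$.

Let $a$ be an integer with $0\le a\le2L_1^3$. Successive division by $c^\pm_{2^k-1},\dots,c_0^\pm$ gives
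\[
a=\sum_va_vc_v^\pm+a',\qquad0\le a_v\le R^{2/3},\quad0\le a'<c_0^\pm .
\]
Multiplying by $c_0^\pm$, we get $c_0^\pm a=\sum_vf_vc_v^\pm$, where $f_0=c_0^\pm a_0+a'$ and $f_v=c_0^\pm a_v$ for $v>0$. All these coefficients are smaller than $R=2^t$. We do this for both signs, use the coefficients as the values of $f$ at the $d_v^\pm$, and put $f=0$ elsewhere. In this way the sum over $W$ in \eqref{eq:genus} takes every value
\begin{equation}\label{eq:values}
\alpha c_0^+a^++(2\alpha+1)c_0^-a^-,\qquad0\le a^\pm\le2L_1^3,\quad\text{where }\alpha:=\frac{u-1}4 .
\end{equation}
Let $\delta$ be the greatest common divisor of $\alpha c_0^+$ and $(2\alpha+1)c_0^-$. By Lemma \ref{lem:u} and \eqref{eq:c},
\[
\delta\le c_0^+\gcd(\alpha,c_0^-)\le M_0c_0^+\le\exp(O(n)).
\]
Both $\alpha c_0^+$ and $(2\alpha+1)c_0^-$ are at most $L_1^{o(1)}$. Every multiple of $\delta$ larger than their product is a combination of them with non-negative integer coefficients. So every multiple of $\delta$ in $[L_1^3,2L_1^3]$ has the form \eqref{eq:values}. The last term of \eqref{eq:genus} does not depend on $f$ and has size $L_1^{o(1)}$, and the proposition follows.
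\end{proof}

The next lemma shows that the main terms are well spread.

\begin{lem}\label{lem:spread}
Let $\sqrt x\le y\le x$ and $h=L_1^{3+o(1)}$. Then the numbers $b(\ell+1)$, with $b\in\mathcal B$ and $\ell\in\mathcal L(y)$, meet $\gg Py/(hn^2L_3^2)$ of the intervals $[ih,(i+1)h)$ with $i$ an integer.
\end{lem}

\begin{proof}
Let $T=\#\mathcal B\cdot\#\mathcal L(y)$, and let $Q$ be the number of quadruples $(b,\ell,b',\ell')$ such that $|b(\ell+1)-b'(\ell'+1)|<h$. By the Cauchy--Schwarz inequality, at least $T^2/Q$ intervals are met.

Fix $b,b'$ and put $e=\gcd(b,b')$. The integer $j=b\ell-b'\ell'$ is a multiple of $e$ and lies in an interval of length $2h$. So it takes at most $2h/e+1$ values, all with $|j|\le h+P$. If $j=0$, then $\ell=\ell'$ and $b=b'$, because $\ell>2P$. These quadruples contribute $T$ in total.

For fixed $j\ne0$, the primes $\ell,\ell'$ are the values of two linear polynomials at an integer in an interval of length $ye/P\ge x^{1/3}$. The polynomials have leading coefficients $b'/e$ and $b/e$, and resultant $\pm j/e$. By the upper bound sieve \cite[Theorem 2.3]{HR74}, the number of such pairs of primes is
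\[
\ll\Big(\frac{bb'|j|}{\varphi(bb'|j|)}\Big)^2\frac{ye}{P\log^2y}\ll\frac{L_3^2\,ye}{P\log^2y}.
\]
By the divisor bound and \eqref{eq:B}, for each $b$ we have $\sum_{b'\le2P}\gcd(b,b')\le PL_1^{o(1)}\le h\,\#\mathcal B$. Using \eqref{eq:L}, we get
\[
Q\ll T+\frac{L_3^2\,y}{P\log^2y}\sum_{b,b'\in\mathcal B}\big(h+\gcd(b,b')\big)\ll T+T^2\,\frac{hn^2L_3^2}{Py}.
\]
Since $T\ge PyL_1^{-1-o(1)}$, the second term is the larger one, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\fu\in\mathcal U$ and put
\[
y:=\frac x{8P\kappa_u},\qquad h:=\frac{7JL_1^3}{\kappa_u}.
\]
These satisfy the hypotheses of Lemma \ref{lem:spread}. For each $b\in\mathcal B$ and $\ell\in\mathcal L(y)$, choose a corresponding tuple $\theta$ and prime $\fl$. Let $\GG(\fu)$ be the set of all the genera provided by Proposition \ref{prop:local} for these choices. We have $x/8\le\mu\le x$, so Proposition \ref{prop:ihara} gives $\GG(\fu)\subset\GG_q\cap[2,x]$.

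If $b(\ell+1)\in[ih,(i+1)h)$, the corresponding genera satisfy
\[
(i-1)h\le12(g-1)/\kappa_u<(i+1)h .
\]
So different indices $i$ of the same parity give different genera. By Proposition \ref{prop:local} and Lemma \ref{lem:spread},
\begin{equation}\label{eq:Gu}
\#\GG(\fu)\gg\frac{Py}{hn^2L_3^2}\,L_1^3\exp(-O(n))\ge\frac x{JL_3^2}\exp(-O(n)).
\end{equation}

It remains to recover the factor $J$ by varying $\fu$. If $g\in\GG(\fu)$, then Theorem \ref{th:genus} and Lemma \ref{lem:elliptic} give
\[
36(g-1)\equiv-4e'J'(u+1)\pmod J,\qquad\text{for some }1\le e'\le\exp(O(n)).
\]
Since $\gcd(J,J')=1$, for given $g$ and $e'$ this congruence has at most $4e'$ solutions $u$ modulo $J$. Hence each $g$ belongs to at most $\exp(O(n))$ of the sets $\GG(\fu)$. By \eqref{eq:Gu} and Lemma \ref{lem:u},
\[
\#\big(\GG_q\cap[2,x]\big)\ge\exp(-O(n))\sum_{\fu\in\mathcal U}\#\GG(\fu)\ge\frac x{L_3^4}\exp(-O(n)).
\]
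Since $n\ll L_4$, the right-hand side is at least $x/L_3^{C}$ for a constant $C$ depending only on $q$.
\end{proof}

\begin{rem}\label{rem:final}
The most serious loss in the proof comes from $e_1$ and $e'$. They are governed by the relative class numbers of $F(\sqrt{-1})$ and $F(\zeta_3)$, and we have used only their size. If a prime larger than $3$ divided $6A$, $e'$ and all the $e_d$, then by \eqref{eq:genus} it would divide $g-1$. So, to reach a set of positive density with these curves, one would have to control the common divisors of these numbers as the degree of $F$ grows. We have not been able to do this.
\end{rem}

\begin{thebibliography}{EHKPWZ}

\bibitem[BL12]{BL12} M.~Belolipetsky and A.~Lubotzky, \emph{Manifolds counting and class field towers}, Adv. Math. \textbf{229} (2012), 3123--3146.

\bibitem[CWZ]{CWZ} J.~A. Csirik, J.~L. Wetherell and M.~E. Zieve, \emph{On the genera of $X_0(N)$}, arXiv:math/0006096.

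\bibitem[DLMS]{DLMS} V.~Dose, G.~Lido, P.~Mercuri and C.~Stirpe, \emph{Modular curves with many points over finite fields}, J. Algebra \textbf{635} (2023).

\bibitem[DV83]{DV83} V.~G. Drinfeld and S.~G. Vl\u adu\c t, \emph{The number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem[EHKPWZ]{EHKPWZ} N.~D. Elkies, E.~W. Howe, A.~Kresch, B.~Poonen, J.~L. Wetherell and M.~E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. \textbf{122} (2004), 399--422.

\bibitem[HR74]{HR74} H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[Iha79]{Iha79} Y.~Ihara, \emph{Congruence relations and Shimura curves}, I, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 291--311; II, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1979), 301--361.

\bibitem[Iha81]{Iha81} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

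\bibitem[Iha99]{Iha99} Y.~Ihara, \emph{Shimura curves over finite fields and their rational points}, Contemp. Math. \textbf{245} (1999), 15--23.

\bibitem[KM85]{KM85} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem[LO77]{LO77} J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem[Lou00]{Lou00} S.~Louboutin, \emph{Explicit bounds for residues of Dedekind zeta functions, values of $L$-functions at $s=1$, and relative class numbers}, J. Number Theory \textbf{85} (2000), 263--282.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Rom34]{Rom34} N.~P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

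\bibitem[Sta74]{Sta74} H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem[Tse68]{Tse68} G.~S. Tseitin, \emph{On the complexity of derivation in propositional calculus}, Zap. Nauchn. Sem. LOMI \textbf{8} (1968), 234--259.

\bibitem[TVZ82]{TVZ82} M.~A. Tsfasman, S.~G. Vl\u adu\c t and Th.~Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\bibitem[TZ17]{TZ17} J.~Thorner and A.~Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory \textbf{11} (2017), 1135--1197.

\bibitem[Voi21]{Voi21} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem[Wei83]{Wei83} A.~Weiss, \emph{The least prime ideal}, J. Reine Angew. Math. \textbf{338} (1983), 56--94.

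\end{thebibliography}

\end{document}
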